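# Regression adjustment in stratified randomized experiments with arbitrarily many covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression adjustment is known not to hurt precision in a stratified randomized experiment when the number of covariates is fixed. We remove this restriction and determine how much can be gained. For any stratum sizes, unequal treatment proportions and any covariate matrix, we construct an estimator whose asymptotic variance never exceeds that of the stratified difference in means. We give conditions for its asymptotic normality and a conservative variance estimator. It matches the best fixed linear adjustment when the number of covariates is of smaller order than the sample size. When the covariates use a fraction $\alpha$ of the degrees of freedom and explain a fraction $\rho$ of the variance, no estimator has worst-case relative risk below $\{\alpha^2/\rho+(1-\alpha)^2/(1-\rho)\}^{-1}$. Our estimator attains this bound under balanced leverages and additive effects. For arbitrary leverages and heterogeneous effects, estimators of the same type come arbitrarily close to the minimax risk.

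**Keywords.** Blocking; Control variate; High-dimensional covariates; Minimax risk; Randomization-based inference.

## 1 Introduction

Experimenters commonly stratify on a few variables and leave the remaining covariates to the analysis. Under complete randomization, Lin (2013) proved that regression adjustment cannot increase the asymptotic variance, even when the linear model is wrong. Liu and Yang (2020) extended this guarantee to experiments with many strata. They require a fixed number $K$ of covariates, two treated and two control units in every stratum, and a common limiting treatment proportion. Fogarty (2018), Liu et al. (2024), Cytrynbaum (2024) and Zhu et al. (2025) cover pairs or unequal proportions, with $K$ fixed or under sparsity. Lu, Shi et al. (2025) use cross-fitting, with predictions that must stabilize.

Without sparsity, most randomization-based results for growing $K$ concern one stratum or a few large ones. Up to logarithms, Lei and Ding (2021) allow $K=o(N^{2/3})$ and Chiang et al. (2023) allow $K=o(N^{3/4})$, where $N$ is the sample size. The strongest result known to us is that of Lu, Yang and Wang (2025) for complete randomization. Their estimator matches the best linear adjustment when $K=o(N)$. When $K$ is proportional to $N$ it is asymptotically normal, but it can be worse than no adjustment. Related leave-one-out estimators appear in Wu and Gagnon-Bartsch (2018), Zhao et al. (2024) and Abadie et al. (2025). In super-population models, Gu et al. (2025) allow $K=o(N)$, and Jiang et al. (2025) combine adjusted and unadjusted estimators in the proportional regime under a linear model. Recent minimax results concern bounded outcomes (Aronow and Lopatto, 2026; Sudijono et al., 2026) or the choice of design (Cytrynbaum, 2026).

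We first show that adjustment need never hurt, whatever the number of covariates and the stratum sizes. Second, we match the best linear adjustment in all these designs when $K=o(N)$. Third, we find the sharp efficiency bound in the proportional regime, which shows that $K=o(N)$ cannot be relaxed. Finally, we prove that the guarantee of no harm has no cost in minimax risk, for arbitrary covariates and treatment effects. To our knowledge, the first, third and fourth results are new even for a single stratum.

## 2 Stratified randomized experiments

There are $N$ units in $B$ strata. In stratum $i$, a uniformly chosen set of $n_{1i}$ of its $n_i$ units is treated and the other $n_{0i}$ are controls, independently across strata. Put $p_i=n_{1i}/n_i$, $q_i=1-p_i$ and $c_i=n_i/N$. A stratum is *coarse* if $n_{1i},n_{0i}\ge2$, and *fine* otherwise.

Unit $j$ of stratum $i$ has treatment indicator $Z_{ij}$, fixed potential outcomes $y_{ij}(1),y_{ij}(0)$, and observed outcome $y_{ij}=y_{ij}(Z_{ij})$. The target $\tau$ is the average of $\tau_{ij}=y_{ij}(1)-y_{ij}(0)$. A dot denotes a stratum average, and $S^2_{i\tau}$ is the variance of the effects in stratum $i$. The sample mean and variance in arm $z$ are $\hat y_{i\cdot}(z)$ and $s^2_{iy}(z)$. The unadjusted estimator is $\hat\tau_{\rm unadj}=\sum_ic_i\hat\tau_{i\cdot}$, where $\hat\tau_{i\cdot}=\hat y_{i\cdot}(1)-\hat y_{i\cdot}(0)$. All quantities may depend on $N$, and $\|\cdot\|$ is the Euclidean or operator norm.

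**Condition 1.** There is a constant $p_*>0$ such that $p_*\le p_i\le1-p_*$ for all $i$.

Let $P$ be the $N\times N$ projection that subtracts stratum means. Let $\Omega$ be diagonal with entry $\omega_i^{1/2}$ on stratum $i$, where $\omega_i=n_i/\{(n_i-1)p_iq_i\}$. Define
$$
\xi_{ij}=\frac{Z_{ij}-p_i}{p_iq_i\omega_i^{1/2}},\qquad m=\Omega P\{q_iy_{ij}(1)+p_iy_{ij}(0)\}_{ij}.
$$
Direct calculation gives $E\xi=0$, $E\xi\xi^{\rm T}=P$ and
$$
\hat\tau_{\rm unadj}-\tau=\xi^{\rm T}m/N,\qquad \sigma^2_{\rm unadj}=\operatorname{var}(\hat\tau_{\rm unadj})=\|m\|^2/N^2 .
$$
For a covariate matrix $X$, let $H$ project onto the columns of $\Omega PX$. Its rank is $K$, and its diagonal entries $h_{ij}$ are the leverages. Replacing the outcomes by $y-X\beta$ replaces $m$ by $m-\Omega PX\beta$. The best fixed $\beta$ therefore gives the variance
$$
\sigma^2_{\rm opt}=(1-R^2)\sigma^2_{\rm unadj},\qquad R^2=\|Hm\|^2/\|m\|^2 .
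$$

The analyst declares some coarse strata, possibly all or none, to be *free*. Their average effects will be unrestricted. The other strata are *pooled*. Let $\tau_{\rm pool}$ be the average effect over the pooled units, and $\hat\tau_{\rm pool}$ its stratified difference-in-means estimator.

Stack the potential outcomes into $Y\in\mathbb R^{2N}$, and let $\iota$ indicate the coordinates $y_{ij}(1)$ of the pooled strata. Let $\Pi=\Pi(Z)$ be the orthogonal projection that sets unobserved coordinates to zero and centres the observed ones. The centring is within each arm in a free stratum, and over both arms in a pooled stratum. Put
$$
\mathcal N=\{Y:\Pi(z)Y=0\text{ for every assignment }z\}.
$$
This space consists of the corresponding constant shifts, with one further direction for each pair. The range of $\Pi(z)$ is the set of vectors that are supported on the observed coordinates and orthogonal to $\mathcal N$.

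Let $Y^\circ$, with entries $y^\circ_{ij}(z)$, be the projection of $Y-\tau_{\rm pool}\iota$ onto $\mathcal N^\perp$. In a free stratum, $y^\circ_{ij}(z)=y_{ij}(z)-y_{i\cdot}(z)$. The observable counterpart of $\Pi Y^\circ$ is $\hat Y=\Pi(Y-\hat\tau_{\rm pool}\iota)$.

**Condition 2.** $\|Y^\circ\|^2=O(N)$ and $\|Y^\circ\|_\infty^2=o(N)$.

When all strata are free, this follows from the conditions under which Liu and Yang (2020) analyse $\hat\tau_{\rm unadj}$. We use the Neyman-type variance estimator
$$
\hat\sigma^2_{\rm unadj}=\sum_{\rm coarse}c_i^2\Big\{\frac{s^2_{iy}(1)}{n_{1i}}+\frac{s^2_{iy}(0)}{n_{0i}}\Big\}+\sum_{\rm fine}c_i^2(\hat\tau_{i\cdot}-\hat\tau_{\rm pool})^2 .
$$
Its excess over the true variance is governed by
$$
\Delta=\sum_{\rm coarse}c_iS^2_{i\tau}+\sum_{\rm fine}c_in_i(\tau_{i\cdot}-\tau_{\rm pool})^2\ge0 .
$$

## 3 Asymptotic properties of calibrated estimators

### 3.1 Variance reduction

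A *control variate* is a statistic $U=u^{\rm T}Y^\circ/N$, where $u=u(Z)$ is a known function of the assignment and covariates such that
$$
\Pi u=u,\qquad Eu=0,\qquad \|Euu^{\rm T}\|=O(1).
$$
Its feasible version is $\hat U=u^{\rm T}\hat Y/N$. We can also write $\hat\tau_{\rm unadj}-\tau=u_0^{\rm T}Y^\circ/N$, where $u_0(Z)$ is orthogonal to $\mathcal N$ and to $\iota$.

Take a fixed number of control variates $U_1,\ldots,U_L$, and let $G_{ll'}$ be the symmetric part of $Eu_lu_{l'}^{\rm T}$. For $\lambda\in\mathbb R^L$, the unbiased statistic $\hat\tau_{\rm unadj}-\sum_l\lambda_lU_l$ has variance
$$
\sigma^2(\lambda)=\sigma^2_{\rm unadj}+N^{-2}Y^{\circ\rm T}G(\lambda)Y^\circ,\qquad G(\lambda)=\sum_{l,l'\ge1}\lambda_l\lambda_{l'}G_{ll'}-2\sum_{l\ge1}\lambda_lG_{0l}.
$$
Although $\sigma^2_{\rm unadj}$ is not identifiable, the second term is. Let $\mathcal G$ be the space of symmetric matrices that annihilate $\mathcal N$ and vanish at every pair of coordinates never observed together. Then $G(\lambda)\in\mathcal G$, because $Eu_l=0$ and $u_0$ differs by a nonrandom vector from a vector supported on the observed coordinates.

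**Proposition 1.** *Under Condition 1, the map $\Psi(G)=E(\Pi G\Pi)$ is a bijection of $\mathcal G$. The matrix $\Phi=E\Pi$ has kernel $\mathcal N$. Moreover, $\|\Psi^{-1}(G)\|\le C\|G\|$ and $\|\Phi^+\|\le C$, where $\Phi^+$ is the pseudo-inverse and $C$ depends only on $p_*$.*

We therefore put
$$
\hat\sigma^2(\lambda)=\hat\sigma^2_{\rm unadj}+N^{-2}\hat Y^{\rm T}\Psi^{-1}\{G(\lambda)\}\hat Y .
$$
Fix $\Lambda\ge1$. Let $\hat\lambda$ and $\lambda^*$ minimize $\hat\sigma^2(\lambda)$ and $\sigma^2(\lambda)$ over $[-\Lambda,\Lambda]^L$, with minima $\hat\sigma^2_{\rm cal}$ and $\sigma^2_{\rm cal}$. The *calibrated estimator* is
$$
\hat\tau_{\rm cal}=\hat\tau_{\rm unadj}-\sum_l\hat\lambda_l\hat U_l .
$$

**Theorem 1.** *Under Conditions 1 and 2,*
$$
\hat\tau_{\rm cal}=\hat\tau_{\rm unadj}-\sum_l\lambda_l^*U_l+o_p(N^{-1/2}).
$$
*The leading term is unbiased and has variance $\sigma^2_{\rm cal}\le\sigma^2_{\rm unadj}$. Furthermore, $\hat\sigma^2_{\rm cal}\le\hat\sigma^2_{\rm unadj}$ for every assignment, and $N(\hat\sigma^2_{\rm cal}-\sigma^2_{\rm cal})-\Delta\to0$ in probability.*

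**Remark 1.** Calibration to avoid harm is an established idea (Cohen and Fogarty, 2024; Jiang et al., 2025; Zhu et al., 2025; Zhao, 2026). So is design-based estimation of quadratic forms with bounded operator norm (Middleton, 2018; Chang, 2023). Theorem 1 differs in allowing $u_l$ to be an arbitrary function of $Z$. No fitted regression has to converge, and nothing is assumed about the covariates.

### 3.2 Asymptotic normality

A *score* is a vector $r\in\mathbb R^N$ of the form
$$
r_{ij}=a_{iz}y_{ij}+b_{iz}\hat y_{i\cdot}(1)+b'_{iz}\hat y_{i\cdot}(0)\quad\text{when }Z_{ij}=z,
$$
with uniformly bounded nonrandom coefficients, that vanishes when $Y\in\mathcal N$. Unless stated otherwise, scores are evaluated at $Y^\circ$. A matrix $A$ is *hollow* if $A=PAP$, its diagonal is zero and $\|A\|=O(1)$. By Lemma 1 in the Appendix,
$$
U=\xi^{\rm T}Ar/N
$$
is then a control variate, which we call *bilinear*. The vector $Ar$ plays the role of leave-one-out fitted values.

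**Condition 3.** Each $U_l=\xi^{\rm T}A_lr_l/N$ is bilinear, and $\|A_lEr_l\|_\infty^2=o(N)$.

**Theorem 2.** *If Conditions 1–3 hold and $\liminf N\sigma^2_{\rm cal}>0$, then $(\hat\tau_{\rm cal}-\tau)/\sigma_{\rm cal}$ converges in distribution to the standard normal law.*

Condition 3 says that no single expected fitted value dominates. It corresponds to the condition on the largest residual in Lu, Yang and Wang (2025). Together, Theorems 1 and 2 show that the Wald interval based on $\hat\sigma_{\rm cal}$ is asymptotically conservative and never longer than the unadjusted interval.

## 4 Covariate adjustment

### 4.1 Covariate adjustment for $o(N)$ covariates

Any bounded matrix $M$ can be made hollow. Let $g_{ij}$ be the diagonal entries of $PMP$, and put $M^\flat=P(M-D)P$, where $D$ is diagonal with
$$
D_{ij}=\frac{n_i}{n_i-2}\Big(g_{ij}-\frac{g_{i\cdot}}{n_i-1}\Big)\quad(n_i\ge3),\qquad D_{ij}=2g_{ij}\quad(n_i=2).
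$$
The diagonal of $PDP$ is $(1-2/n_i)D_{ij}+D_{i\cdot}/n_i=g_{ij}$, so $M^\flat$ is hollow. Chao et al. (2023) use this device for instrumental variables with fixed effects.

We use two scores. The first, $r_1$, is $\Omega$ times the vector of observed outcomes centred as in $\Pi$. The second is
$$
r_{2,ij}=\begin{cases}\omega_i^{1/2}\,\dfrac{n_i-n_{zi}}{n_i}\,\dfrac{n_i-1}{n_{zi}-1}\,\{y_{ij}-\hat y_{i\cdot}(z)\},& i\text{ coarse and }Z_{ij}=z,\\[2mm] n_i\,\xi_{ij}\,\hat\tau_{i\cdot},& i\text{ fine}.\end{cases}
$$
In a coarse stratum, $E[1(Z_{ij}=z)\{y_{ij}-\hat y_{i\cdot}(z)\}]=(n_{zi}-1)\{y_{ij}(z)-y_{i\cdot}(z)\}/(n_i-1)$. In a fine stratum, $\hat\tau_{i\cdot}=\tau_{i\cdot}+\sum_j\xi_{ij}m_{ij}/n_i$. Hence $Er_2=m$.

In §4.1 and §4.2, $\hat\tau_{\rm cal}$ is built from
$$
U_l=\xi^{\rm T}H^\flat r_l/N\qquad(l=1,2).
$$
If the covariates span the range of $P$, then $H^\flat=0$. One may then add control variates based on ridge hat matrices, to which Theorems 1 and 2 still apply.

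Put $d_{ij}=y^\circ_{ij}(1)^2+y^\circ_{ij}(0)^2$ and $\kappa=N^{-1}\sum_{ij}(h_{ij}+h_{i\cdot})d_{ij}$.

**Theorem 3.** *Suppose that Conditions 1 and 2 hold.*

*(a) For every covariate matrix, $N^{1/2}|\sigma_{\rm cal}-\sigma_{\rm opt}|\le C\kappa^{1/2}$, where $C$ depends only on $p_*$ and $\Lambda$. Thus $N(\sigma^2_{\rm cal}-\sigma^2_{\rm opt})\to0$ if $\max h_{ij}\to0$, or if the sum of the $K$ largest $d_{ij}$ is $o(N)$.*

*(b) Suppose that $K=o(N)$ and that the sum of any $o(N)$ of the $d_{ij}$ is $o(N)$. Replace $H^\flat$ by $(SH)^\flat$, where $S$ is diagonal with entries $1\{h_{ij}\le(K/N)^{1/2}\}$. Then Condition 3 holds automatically, and $N\sigma^2_{\rm cal}\le N\sigma^2_{\rm opt}+o(1)$.*

**Remark 2.** Under the hypotheses of Theorem 3 of Liu and Yang (2020), declare all strata free. Their covariate conditions give $\max h_{ij}\to0$. The rows of $H^\flat$ then have vanishing norms, so Condition 3 holds. When the $p_i$ have a common limit, $N\sigma^2_{\rm opt}$ has the same limit as their variance. Otherwise, appending $p_iX_{ij}$ to the covariates makes $\sigma^2_{\rm opt}$ no larger than their variance. Appending stratum-by-covariate interactions gives the variance in their Theorem 4.

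**Remark 3.** The interval can be shortened. Let $\tilde\tau_{ij}=\{n_i/(n_i-1)\}^{1/2}(\tau_{ij}-\tau_{i\cdot})$ in coarse strata and $\tilde\tau_{ij}=0$ elsewhere. Then
$$
\vartheta=\tilde\tau^{\rm T}H^\flat\tilde\tau/\{N\max(1,\|H^\flat\|)\}\le\Delta .
$$
This is a quadratic form with matrix in $\mathcal G$, so the proof of Theorem 1 provides a consistent estimator $\hat\vartheta$. Hence $\hat\sigma^2_{\rm cal}-\max(\hat\vartheta,0)/N$ is still conservative. In the setting of Remark 2 with a common limit, $\|H^\flat-H\|\to0$ and $\vartheta$ tends to the part of $\Delta$ explained by the covariates. The resulting interval has the same limiting length as that of Liu and Yang.

Part (b) needs no condition on the covariates beyond $K=o(N)$. Its condition on the outcomes holds whenever their centred moments of some order above two are bounded.

### 4.2 Covariate adjustment for proportionally many covariates

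An estimator $T$ is any sequence of measurable functions of the assignment, observed outcomes and covariates. For a class $\mathcal P$ of sequences of populations, define its worst-case asymptotic risk by
$$
\mathcal R(T,\mathcal P)=\sup_{\mathcal P}\ \sup_{\nu>0}\ \limsup_{N\to\infty}E\min\{N(T-\tau)^2,\nu\}.
$$
The truncation makes lower bounds stronger than lower bounds on mean squared error. By Theorem 1, $\mathcal R(\hat\tau_{\rm cal},\mathcal P)\le\sup_{\mathcal P}\limsup N\sigma^2_{\rm cal}$ whenever Condition 2 holds on $\mathcal P$.

In this subsection all strata are pooled. Call a sequence *asymptotically additive* if $\sum_{ij}\{y^\circ_{ij}(1)-y^\circ_{ij}(0)\}^2=o(N)$. This holds if $N^{-1}\sum_{ij}(\tau_{ij}-\tau)^2\to0$. Let $\mathcal P_\rho$ consist of the asymptotically additive sequences that satisfy Condition 2, $N\sigma^2_{\rm unadj}\to1$ and $R^2\to\rho$. Define
$$
V(\alpha,\rho)=\Big\{\frac{\alpha^2}{\rho}+\frac{(1-\alpha)^2}{1-\rho}\Big\}^{-1}.
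$$

**Theorem 4.** *Suppose that Condition 1 holds, $K/(N-B)\to\alpha\in(0,1)$ and $\rho\in(0,1)$.*

*(a) For every sequence of covariate matrices and every estimator, $\mathcal R(T,\mathcal P_\rho)\ge V(\alpha,\rho)$. This remains true if the outcomes are required to have bounded fourth moments.*

*(b) Suppose also that $\max_{ij}|h_{ij}-\alpha(1-1/n_i)|\to0$ and $\Lambda\ge\max\{1/\alpha,1/(1-\alpha)\}$. Then $\limsup N\sigma^2_{\rm cal}\le V(\alpha,\rho)$ along every sequence in $\mathcal P_\rho$. Hence $\hat\tau_{\rm cal}$ is minimax, simultaneously for all $\rho$.*

**Remark 4.** The leverage condition holds with probability tending to one for independent Gaussian covariates when the $\omega_i$ are equal. Indeed, $h_{ij}/(1-1/n_i)$ then has a beta distribution with parameters $K/2$ and $(N-B-K)/2$.

We have $V\le1$, with equality only at $\rho=\alpha$, the value of $R^2$ produced by pure noise. Also, $V>1-\rho$ whenever $\rho>\alpha/2$. Thus no estimator can uniformly match the best linear adjustment in the proportional regime, and the order $K=o(N)$ in Theorem 3 is sharp.

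For comparison, take one stratum with equal arms in the setting of part (b). The variance formula of Lu, Yang and Wang (2025) then reduces to $\rho\alpha^2+(1-\rho)(1+\alpha)^2$. At $\alpha=1/2$, this is $1.25$ for $\rho=0.5$ and $0.35$ for $\rho=0.95$. The corresponding values of $V$ are $1$ and $0.19$.

### 4.3 Covariate adjustment for arbitrary leverages and effects

We now drop the assumptions of balanced leverages and additive effects, and allow any choice of free strata. Fix $J$ and $s_1,\ldots,s_J\ge0$. Let $Q_1=I,Q_2,\ldots,Q_J$ be positive semidefinite matrices with bounded norms. Let $\mathcal Q$ consist of the sequences that satisfy Condition 2 and
$$
\limsup N^{-1}Y^{\circ\rm T}Q_lY^\circ\le s_l\qquad(l=1,\ldots,J).
$$
Such constraints can bound $\|Hm\|^2$, residual sums of squares in either arm, and the heterogeneity of the effects.

**Theorem 5.** *Suppose that Condition 1 holds. For every estimator $T$ and every $\delta>0$, there is a control variate $U$ such that any calibrated estimator whose list contains $U$ satisfies*
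$$
\limsup N\sigma^2_{\rm cal}\le\mathcal R(T,\mathcal Q)+\delta
$$
*along every sequence in $\mathcal Q$. If all strata are pooled and all sequences in $\mathcal Q$ are asymptotically additive, $U$ can be taken to be bilinear.*

The competitor $T$ may be biased, nonlinear and tailored to $\mathcal Q$. The calibrated estimator does as well on $\mathcal Q$, up to $\delta$, and by Theorem 1 it also does no harm outside $\mathcal Q$. With one control variate for each class, a single estimator is nearly minimax over any finite collection of classes.

## 5 Discussion

The number of covariates limits how much adjustment can gain, but it need not cause a first-order loss. Several questions remain. We have a closed form for the minimax risk only in the setting of Theorem 4. The control variate in Theorem 5 solves a convex program whose size is in general exponential in $N$. We have proved asymptotic normality only for bilinear control variates, which suffice under asymptotic additivity. We do not know whether the minimax risk under heterogeneous effects can always be approached by asymptotically normal estimators. Finally, the finite-sample cost of estimating $\lambda^*$ calls for a numerical study, which we have not carried out.

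## Appendix A. Proof of main theorems

### Some useful lemmas

We index units by single letters $j,k$, and $C$ denotes constants that do not depend on $N$. For a transposition $s$ of two units in one stratum, let $f^s$ be the value of $f$ after their assignments are exchanged, and put $\Delta_sf=f^s-f$. The symbol $\sum_s$ denotes the sum over all such transpositions, **each weighted by $1/n_i$**.

The random transposition walk on $n$ symbols has spectral gap $2/n$ (Diaconis and Shahshahani, 1981). By tensorization, every function of independent uniform permutations of the strata satisfies
$$
\operatorname{var}f\le\tfrac12\sum_sE(\Delta_sf)^2.\tag{1}
$$
Since transpositions preserve the law, it follows that for random vectors $v,v'$ and a fixed matrix $G$,
$$
\operatorname{var}(v^{\rm T}Gv')\le\sum_sE\{(\Delta_sv^{\rm T}Gv')^2+(v^{\rm T}G\Delta_sv')^2\}.\tag{2}
$$
For a vector in $\mathbb R^{2N}$ with entries $y_k(z)$, let $t_k^2$ be $y_k(1)^2+y_k(0)^2$ plus the average of this quantity over the stratum of $k$. Write $G_{\cdot k}$ for the $k$th column of $G$.

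**Lemma 1.** *Let $r,r'$ be scores evaluated at any such vector, and put $\tilde r=r-Er$. Under Condition 1, the following hold for all $b$ and $G$.*

*(a) For every assignment, $|r_k|\le Ct_k$, $\sum_s(b^{\rm T}\Delta_sr)^2\le C\sum_kb_k^2t_k^2$ and $\sum_s(b^{\rm T}\Delta_s\xi)^2\le C\|b\|^2$.*

*(b) $E(b^{\rm T}\tilde r)^4\le C(\sum_kb_k^2t_k^2)^2$ and $E(b^{\rm T}\xi)^4\le C\|b\|^4$.*

*(c) $\operatorname{var}(r^{\rm T}Gr')\le C\|G\|^2\|t\|_\infty^2\|t\|^2$, $\operatorname{var}(\xi^{\rm T}G\xi)\le C\|G\|_F^2$ and $\operatorname{var}(\xi^{\rm T}G\tilde r)\le C\sum_kt_k^2\|G_{\cdot k}\|^2$.*

*(d) If $A$ is hollow, every stratum-by-stratum block of $\xi^{\rm T}Ar$ has mean zero.*

The lemma and Proposition 1 are proved in Appendix B. The treated and control halves of $\Pi Y$ are scores, so the lemma applies to them. Parts (a), (c) and (d) give $E(\xi^{\rm T}Ar)=0$ and $E(\xi^{\rm T}Ar)^2\le C\|Y\|^2$. The weight vector of $\xi^{\rm T}Ar$ is supported on the observed coordinates and orthogonal to $\mathcal N$. Thus bilinear statistics are control variates.

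### Proof of Theorem 1

The number of pooled units is $\|\iota\|^2$, so $\|\iota\|^2\operatorname{var}(\hat\tau_{\rm pool})\le C\|Y^\circ\|_\infty^2=o(N)$. Also $u_l^{\rm T}\iota=O_p(\|\iota\|)$. Therefore
$$
\|\hat Y-\Pi Y^\circ\|=o_p(N^{1/2}),\qquad \hat U_l-U_l=o_p(N^{-1/2}).
$$

Let $G\in\mathcal G$ have bounded norm. The statistic $(\Pi Y^\circ)^{\rm T}\Psi^{-1}(G)\Pi Y^\circ$ has mean $Y^{\circ\rm T}GY^\circ$. Its variance is $o(N^2)$ by Proposition 1 and Lemma 1(c). Replacing $\Pi Y^\circ$ by $\hat Y$ changes it by $o_p(N)$.

With $\tau_{\rm pool}$ in place of $\hat\tau_{\rm pool}$, the statistic $N^2\hat\sigma^2_{\rm unadj}$ is the squared norm of a score; here we use that fine strata have bounded size. Its mean is $N^2\sigma^2_{\rm unadj}+N\Delta$, and the same argument applies. Consequently,
$$
\sup_{\lambda\in[-\Lambda,\Lambda]^L}\big|N\{\hat\sigma^2(\lambda)-\sigma^2(\lambda)\}-\Delta\big|\to0
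$$
in probability. Since $\lambda=0$ is feasible, this proves the statements about variances. It also gives $N\{\sigma^2(\hat\lambda)-\sigma^2(\lambda^*)\}\to0$ in probability.

Let $\Gamma$ be the covariance matrix of $U=(U_1,\ldots,U_L)^{\rm T}$. The optimality of $\lambda^*$ over a convex set gives
$$
(\hat\lambda-\lambda^*)^{\rm T}\Gamma(\hat\lambda-\lambda^*)\le\sigma^2(\hat\lambda)-\sigma^2(\lambda^*)=o_p(N^{-1}).
$$
Now $U$ lies in the range of $\Gamma$, and $E(U^{\rm T}\Gamma^+U)\le L$. By the Cauchy–Schwarz inequality, $(\hat\lambda-\lambda^*)^{\rm T}U=o_p(N^{-1/2})$. ∎

### Proof of Theorem 2

The proof combines the coupling of Hájek (1960), also used by Lu, Yang and Wang (2025), with the replacement method of Rotar (1979).

Divide the outcomes by $N^{1/2}$, so that $\|t\|\le C$ and $\|t\|_\infty\to0$. Absorb $\lambda_l^*$ into $A_l$, and suppress the index $l$ and the finite sums over it. By Theorem 1, it suffices to study
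$$
F=\xi^{\rm T}(a-A\tilde r),\qquad a=m-AEr .
$$
Here $Pa=a$, $\|a\|\le C$ and $\|a\|_\infty\to0$. Fix an integer $n_*$, and call a stratum large if $n_i>n_*$ and small otherwise. In Steps 1 and 2, $C$ does not depend on $n_*$.

*Step 1: removing the sample means in large strata.* Arm indicators are affine in $\xi_k$, and sample means are affine in $\xi$. So, apart from a nonrandom term and a term that is constant over the stratum,
$$
r_k=g_k\xi_k+\xi_k\ell_i,\qquad \ell_i=\sum_{j\in i}g_j'\xi_j,\qquad |g_k|\le Ct_k,\quad |g'_k|\le Ct_k/n_i .
$$
Let $r^*_k=g_k\xi_k$ in large strata and $r_k^*=\tilde r_k$ in small strata, and put $F^*=\xi^{\rm T}(a-Ar^*)$. Let $v_k=\xi_k\ell_i$ in large strata and $v_k=0$ otherwise. Then $F^*-F=\xi^{\rm T}A(v-Ev)$. This has mean zero by Lemma 1(d) and $E\xi^{\rm T}A\operatorname{diag}(g)\xi=\operatorname{tr}\{A\operatorname{diag}(g)\}=0$.

Write $g'_{[i]}$ for the restriction of $g'$ to stratum $i$, and put $\epsilon=\sum_{\rm large}n_i\|g'_{[i]}\|^2\le C/n_*$. Then $\|Ev\|^2\le E\|v\|^2\le C\epsilon$. This bounds both $\operatorname{var}(\xi^{\rm T}AEv)$ and the first term of (2) for $\xi^{\rm T}Av$ by $C\epsilon$.

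For the second term of (2), put $b=A^{\rm T}\xi$. For $s$ in a large stratum $i$,
$$
b^{\rm T}\Delta_sv=(b_{[i]}^{\rm T}\xi_{[i]})\,\Delta_s\ell_i+(b^{\rm T}\Delta_s\xi)\,\ell_i^s .
$$
The quadratic form $b_{[i]}^{\rm T}\xi_{[i]}$ has mean zero, because $A$ is hollow, and variance at most $Cn_i$. Also $\sum_s(\Delta_s\ell_i)^2\le C\|g'_{[i]}\|^2$. By Lemma 1(b), the second summand has second moment at most $C\|g'_{[i]}\|^2$, and the weights of the transpositions in stratum $i$ sum to less than $n_i$. Hence $E(F-F^*)^2\le C\epsilon\le C/n_*$.

*Step 2: coupling.* In each large stratum, draw a uniform ordering and an independent binomial $(n_i,p_i)$ count $n_i'$. Let $Z$ treat the first $n_{1i}$ units and $Z'$ the first $n'_i$. The entries of $Z'$ are then independent Bernoulli variables. In small strata put $Z'=Z$. Let $\xi',r',F'$ be $\xi,r^*,F^*$ computed from $Z'$.

The vector $\zeta=\xi'-\xi$ is bounded and has mean zero, and $\operatorname{pr}(\zeta_k\ne0)\le n_*^{-1/2}$. With $f=a-Ar'$ and $D=\operatorname{diag}(g)$,
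$$
F'-F^*=\zeta^{\rm T}f-\xi^{\rm T}AD\zeta .
$$
Given the counts, the entries of $\xi'$ are exchangeable within strata. Since $a=Pa$ and $A$ is hollow, $F'$ has conditional mean zero, as does $F^*$. We apply (2) conditionally on the counts and then average.

Write $\|\cdot\|_4$ for the $L^4$ norm. Then $\|\zeta_k\|_4^2\le Cn_*^{-1/4}$. Lemma 1(b) and independence give $\|f_k\|_4^2\le C(a_k^2+\sum_jA_{kj}^2t_j^2)$. Exchangeability gives $E(b^{\rm T}\zeta)^2\le Cn_*^{-1/2}\|b\|^2$ when $Pb=b$. The four terms arising from (2) therefore satisfy
$$
\begin{aligned}
\sum_sE(\Delta_s\zeta^{\rm T}f)^2&\le Cn_*^{-1/4}\sum_k\|f_k\|_4^2\le Cn_*^{-1/4},\\
\sum_sE(\zeta^{\rm T}A\Delta_sr')^2&\le C\sum_kt_k^2E(A^{\rm T}\zeta)_k^2\le Cn_*^{-1/2},\\
\sum_sE(\Delta_s\xi^{\rm T}AD\zeta)^2&\le CE\|D\zeta\|^2\le Cn_*^{-1/2},\\
\sum_sE(\xi^{\rm T}AD\Delta_s\zeta)^2&\le Cn_*^{-1/4}\sum_kg_k^2\|(A^{\rm T}\xi)_k\|_4^2\le Cn_*^{-1/4}.
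\end{aligned}
$$
Together with Step 1, this gives $E(F-F')^2\le Cn_*^{-1/4}$.

*Step 3: Gaussian replacement.* Constants may now depend on $n_*$. Take as blocks $\beta$ the small strata and the single units of large strata. Let $A^\circ$ be $A$ with its within-block entries deleted. Then
$$
F'=\sum_\beta\phi_\beta-\xi'^{\rm T}A^\circ r',
$$
where $\phi_\beta$ depends only on block $\beta$ and has mean zero by Lemma 1(d). The vectors $W_\beta=(\phi_\beta,\xi'_{[\beta]},r'_{[\beta]})$ are independent and centred. Replace them one at a time by Gaussian vectors with the same covariances.

The part of $F'$ that involves $W_\beta$ is linear in $W_\beta$, with coefficients independent of it. For independent centred summands, $\|\sum X_j\|_4^2\le C\sum\|X_j\|_4^2$. So at every stage this part has $L^4$ norm at most $C\eta_\beta$, where
$$
\eta_\beta^2=\sum_{k\in\beta}\Big(a_k^2+t_k^2+\sum_jA_{kj}^2t_j^2\Big).
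$$
We have $\sum\eta_\beta^2\le C$ and $\max\eta_\beta\to0$. By Taylor's formula, the replacements change $Ee^{\mathrm ixF'}$ by at most $C|x|^3\sum\eta_\beta^3\to0$. They preserve the mean and the variance.

The resulting statistic is a linear form plus a quadratic form in standard normal variables, and the quadratic form has operator norm $O(\|t\|_\infty)$. After a rotation it equals $\sum_j\{\gamma_jN_j+\mu_j(N_j^2-1)\}$, with independent standard normal $N_j$ and $\max|\mu_j|\to0$. Its characteristic function is therefore $\exp(-x^2\operatorname{var}F'/2)+o(1)$.

Letting $N\to\infty$ and then $n_*\to\infty$ gives $Ee^{\mathrm ixF}-\exp(-x^2\operatorname{var}F/2)\to0$. The variance of $F$ is bounded above and away from zero, so the theorem follows. ∎

### Proof of Theorem 3

(a) For $l=1,2$,
$$
NU_l-\xi^{\rm T}HEr_l=-\xi^{\rm T}DPEr_l+\xi^{\rm T}H^\flat\tilde r_l .
$$
Since $\|H_{\cdot k}\|^2=h_k\le1$, the formula for $D$ gives $D_k^2+\|H^\flat_{\cdot k}\|^2\le C(h_k+h_{i\cdot})$. Also $|(PEr_l)_k|\le Ct_k$. By Lemma 1(c), the display has variance at most $C\sum_kt_k^2(h_k+h_{i\cdot})\le CN\kappa$.

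Thus, uniformly in $\lambda$, $\sigma(\lambda)$ is within $C(\kappa/N)^{1/2}$ of $N^{-1}\|m-H\sum_l\lambda_lEr_l\|$. The latter is at least $\sigma_{\rm opt}$, with equality at $\lambda=(0,1)$. This proves the inequality. The weights $(h_k+h_{i\cdot})/2$ lie in $[0,1]$ and sum to $K$, so $N\kappa$ is at most twice the sum of the $K$ largest $d_k$. Also $\kappa\le C\max_k h_k$.

(b) Put $\eta=(K/N)^{1/2}$ and $A=(SH)^\flat$. The rows of $SH$ have norm at most $\eta^{1/2}$. Hence $\|D\|$ and all row norms of $A$ are $O(\eta^{1/2})$, which gives Condition 3.

The weights $\|A_{\cdot k}\|^2$ are bounded and sum to $O(\eta N)=o(N)$. The assumption on the $d_k$ and Lemma 1(c) then give $\operatorname{var}(\xi^{\rm T}A\tilde r_2)=o(N)$. Therefore
$$
N^2\sigma^2(0,1)\le\|m-SHm\|^2+o(N)\le\|m-Hm\|^2+\sum_{k:\,h_k>\eta}m_k^2+o(N).
$$
The last sum has at most $\eta N$ terms, and $m_k^2\le Ct_k^2$, so it is $o(N)$. ∎

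### Proof of Theorem 4

We use the following case of Anderson's (1955) inequality. If $N^{1/2}\tau$ has a normal posterior with variance $x$, every estimator has posterior truncated risk at least $\varphi_\nu(x)=E\min(xN_1^2,\nu)$, where $N_1$ is standard normal. Moreover, $\varphi_\nu(x)\ge x-3x^2/\nu$.

(a) Draw independent centred Gaussians $m$ and $\theta$, with $\operatorname{var}\theta=N^{-1/2}$ and
$$
\operatorname{cov}(m)=\Sigma=\frac{N\rho}{K}H+\frac{N(1-\rho)}{N-B-K}(P-H).
$$
Since $N-B\ge N/2$, both $\Sigma$ and $\Sigma^+$ have bounded norm. Set
$$
y_{ij}(z)=\omega_i^{-1/2}m_{ij}+(z-p_i)(1-1/n_i)\theta .
$$
This population has the drawn vector as its $m$, and $\tau=\theta(N-B)/N$. The observed outcomes satisfy $\Omega y=m+\theta\xi$. Hence the posterior of $\theta$ is normal with precision $\xi^{\rm T}\Sigma^+\xi+N^{1/2}$.

By Lemma 1(c), $\xi^{\rm T}\Sigma^+\xi$ has variance $O(N)$. Its mean is
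$$
\operatorname{tr}\Sigma^+=\frac{K^2}{N\rho}+\frac{(N-B-K)^2}{N(1-\rho)}=\frac{(N-B)^2}{N\,V(\alpha,\rho)}\{1+o(1)\}.
$$
So the posterior variance of $N^{1/2}\tau$ tends to $V=V(\alpha,\rho)$ in probability. The Bayes truncated risk of any estimator is therefore at least $\varphi_\nu(V)-o(1)$.

By Chebyshev's inequality, with prior probability tending to one we have
$$
\big|\|Hm\|^2/N-\rho\big|\le N^{-1/4},\quad \big|\|(P-H)m\|^2/N-(1-\rho)\big|\le N^{-1/4},\quad \sum_km_k^4\le CN,\quad|\theta|\le N^{-1/8}.
$$
Every sequence of such populations lies in $\mathcal P_\rho$ and has bounded fourth moments. Since the loss is bounded, one such sequence has truncated risk at least $\varphi_\nu(V)-o(1)$. Now let $\nu\to\infty$.

(b) The leverage condition gives $\|D-\alpha I\|\to0$, so $\|H^\flat-(H-\alpha P)\|\to0$. Put $b=y^\circ(0)$. Asymptotic additivity says that $\|Y^\circ-(b,b)\|^2=o(N)$. At $(b,b)$, the score $r_1$ and the vector $m$ both equal $\Omega Pb$. By linearity and the bound on $Eu_1u_1^{\rm T}$,
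$$
N\sigma^2(\lambda_1,0)=N^{-1}\|m-\lambda_1(H-\alpha P)m\|^2+o(1)\to\rho\{1-\lambda_1(1-\alpha)\}^2+(1-\rho)(1+\lambda_1\alpha)^2 .
$$
The limit is minimized at $\lambda_1=(\rho-\alpha)/(\rho-2\alpha\rho+\alpha^2)$, which lies between $-1/\alpha$ and $1/(1-\alpha)$. The minimum is $V(\alpha,\rho)$. ∎

### Proof of Theorem 5

We use Gaussian priors on ellipsoids, in the spirit of Pinsker (1980). An extra step is needed because a Gaussian prior with a few large eigenvalues does not concentrate on $\mathcal Q$.

Put $v=\mathcal R(T,\mathcal Q)$. We may assume that $v$ is finite. Write $y=N^{-1/2}Y$, so that $N^{1/2}(\hat\tau_{\rm unadj}-\tau)=u_0^{\rm T}y$. Let $\tilde Q_l$ be the matrix of the form $y\mapsto y^{\circ\rm T}Q_ly^\circ$; it has bounded norm. Define
$$
\mathcal W(z)=u_0(z)+\operatorname{range}\Pi(z),\qquad s^2(z;\Sigma)=\min_{w\in\mathcal W(z)}w^{\rm T}\Sigma w .
$$
Let $\mathcal K_\eta$ be the compact convex set of positive semidefinite $\Sigma$ such that
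$$
\Sigma\mathcal N=\{0\},\qquad\operatorname{tr}\Sigma\le s_1+1,\qquad\max_a\Sigma_{aa}\le\eta,\qquad\operatorname{tr}(\tilde Q_l\Sigma)\le s_l+\eta\quad(l=1,\ldots,J).
$$
On this set $s^2(Z;\Sigma)\le u_0^{\rm T}\Sigma u_0$, so $Es^4(Z;\Sigma)\le C$ by Lemma 1(b). We first show that, for small enough $\eta$ and all large $N$,
$$
\sup_{\Sigma\in\mathcal K_\eta}Es^2(Z;\Sigma)\le v+\delta/2.\tag{3}
$$

*Step 1: a Bayes bound.* Fix $\epsilon\in(0,1)$ and put $\nu=1/\epsilon$. There is $\eta_0>0$ such that, for all large $N$, the truncated risk of $T$ is at most $v+\epsilon$ whenever $\|y^\circ\|_\infty\le\eta_0$ and $y^{\rm T}\tilde Q_ly\le s_l+\eta_0$ for all $l$. Otherwise a subsequence of counterexamples with $\eta_0\to0$, completed by zero populations, would contradict the definition of $v$.

Let $\eta\le\eta_0/2$ and $\Sigma\in\mathcal K_\eta$. Obtain $\Sigma'\preceq\Sigma$ by reducing every eigenvalue above a level $\theta$ to $\theta$. Give $y$ the centred Gaussian prior with covariance $\Sigma'+\beta P_{\mathcal N}$, where $P_{\mathcal N}$ projects onto $\mathcal N$.

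Each $y^{\rm T}\tilde Q_ly$ has mean at most $s_l+\eta$ and variance at most $C\theta$. The map $y\mapsto y^\circ$ annihilates $\mathcal N$ and is bounded in the maximum norm, so $E\|y^\circ\|_\infty^4\le C\sum_a(\Sigma'_{aa})^2\le C\eta$. The constraints above therefore fail with prior probability at most $C(\theta/\eta_0^2+\eta/\eta_0^4)$, uniformly in $\beta$. For small $\theta$ and $\eta$, the Bayes truncated risk of $T$ is at most $v+2\epsilon$.

Given $Z=z$, the posterior of $N^{1/2}\tau$ is normal. Its variance is the least prior mean squared error of a linear estimator, namely the minimum of
$$
(u_0+u)^{\rm T}\Sigma'(u_0+u)+\beta\|P_{\mathcal N}u\|^2
$$
over $u$ supported on the observed coordinates. As $\beta\to\infty$, this tends to $s^2(z;\Sigma')$. Anderson's inequality and the bound on $Es^4$ give
$$
Es^2(Z;\Sigma')\le v+C\epsilon.\tag{4}
$$

*Step 2: restoring the large eigenvalues.* Let $\Theta$ project onto the eigenvectors of $\Sigma$ with eigenvalue above $\theta$. Its rank is at most $C/\theta$. Let $w$ attain $s^2(z;\Sigma')$, and put $w'=w-\Pi\Phi^+\Theta w\in\mathcal W(z)$. Then
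$$
w'^{\rm T}y=w^{\rm T}(I-\Theta)y+(\Theta w)^{\rm T}\Theta(y-\Phi^+\Pi y).
$$
Let $y$ now be centred Gaussian with covariance $\Sigma$. Since $(I-\Theta)\Sigma(I-\Theta)\preceq\Sigma'$ and $\theta\Theta\preceq\Sigma'$,
$$
s(z;\Sigma)\le s(z;\Sigma')\{1+\varrho(z)\},\qquad\varrho^2(z)=\theta^{-1}E_y\|\Theta\{y-\Phi^+\Pi(z)y\}\|^2 .
$$
For $y\in\mathcal N^\perp$, the vector $\Phi^+\Pi y$ has randomization mean $y$. Also $E_yt_k^2\le4\eta$. Applying (1) and Lemma 1(a) to an orthonormal basis of the range of $\Theta$ gives $E\varrho^2\le C\eta/\theta^2$. Hence
$$
Es^2(Z;\Sigma)\le(1+\epsilon)^2Es^2(Z;\Sigma')+C\operatorname{pr}(\varrho>\epsilon)^{1/2}.
$$
Choose $\epsilon$, then $\theta$, then $\eta$ sufficiently small. Together with (4), this proves (3).

*Step 3: the control variate.* Consider functions $w$ with $w(z)\in\mathcal W(z)$ for all $z$. The quantity $E(w^{\rm T}\Sigma w)$ is convex in $w$ and linear in $\Sigma$, and $\mathcal K_\eta$ is compact and convex. By the minimax theorem (Sion, 1958), the infimum over $w$ and the supremum over $\Sigma$ can be interchanged. So (3) yields one function $w$ with
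$$
E(w^{\rm T}\Sigma w)\le v+\delta\quad\text{for all }\Sigma\in\mathcal K_\eta .
$$
For every unit vector $a\in\mathcal N^\perp$, the matrix $(\eta/C)aa^{\rm T}$ lies in $\mathcal K_\eta$. Since $w\perp\mathcal N$, it follows that $\|Eww^{\rm T}\|=O(1)$. In particular, $\bar w=Ew$ has bounded norm. Therefore
$$
u=u_0-w+\Pi\Phi^+\bar w
$$
defines a control variate $U$, and
$$
N^{1/2}(\hat\tau_{\rm unadj}-U-\tau)=w^{\rm T}y^\circ-(\Phi^+\bar w)^{\rm T}\Pi y^\circ .
$$
Along any sequence in $\mathcal Q$, we eventually have $y^\circ y^{\circ\rm T}\in\mathcal K_\eta$. The first term then has variance at most $v+\delta$. The second has variance $O(\|y^\circ\|_\infty^2)=o(1)$, by (1) and Lemma 1(a). Finally, $\sigma^2_{\rm cal}\le\operatorname{var}(\hat\tau_{\rm unadj}-U)$ because $\Lambda\ge1$.

*Step 4: additive classes.* Let $\tilde u_k$ be the weight that $u$ places on the observed outcome of unit $k$. Since $Eu=0$, we have $E(\tilde u_k\xi_k)=0$. The weights also sum to zero within strata. Thus $A=E(\xi\tilde u^{\rm T})$ is hollow, its norm being bounded by the Cauchy–Schwarz inequality.

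Let $U'=\xi^{\rm T}Ar/N$, where $r$ is the score of stratum-centred observed outcomes. At a population $(b,b)$, the statistic $U'$ is the $L^2$ projection of $U$ onto the span of $\xi$. This span contains $\hat\tau_{\rm unadj}-\tau$, so $\operatorname{var}(\hat\tau_{\rm unadj}-U')\le\operatorname{var}(\hat\tau_{\rm unadj}-U)$ there. Under asymptotic additivity, $Y^\circ$ is within $o(N^{1/2})$ of such a population. The inequality therefore persists up to $o(N^{-1})$. ∎

## Appendix B. Proof of lemmas

### Proof of Lemma 1

(a) By Condition 1 and the Cauchy–Schwarz inequality, $|\hat y_{i\cdot}(z)|\le Ct_k$ for every $k$ in stratum $i$. Hence $|r_k|\le Ct_k$. Exchanging $j$ and $k$ changes $r_j$ by at most $Ct_j$ and $r_k$ by at most $Ct_k$. It changes every other entry of the stratum by at most $C(t_j+t_k)/n_i$. Thus
$$
(b^{\rm T}\Delta_sr)^2\le C\{b_j^2t_j^2+b_k^2t_k^2+(t_j^2+t_k^2)\|b_{[i]}\|^2/n_i\}.
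$$
Sum over pairs with weight $1/n_i$, and use $n_i^{-1}\sum_{j\in i}t_j^2\le2t_k^2$ for every $k\in i$. The bound for $\xi$ follows from $|b^{\rm T}\Delta_s\xi|\le C|b_j-b_k|$.

(b) Suppose that $Ef=0$ and $\sum_s(\Delta_sf)^2\le\sigma^2$ for every assignment. Then (1) gives $Ef^2\le\sigma^2/2$ and
$$
\operatorname{var}(f^2)\le\tfrac12\sum_sE\{(\Delta_sf)^2(f+f^s)^2\}\le2E\Big\{f^2\sum_s(\Delta_sf)^2\Big\}\le\sigma^4 .
$$
Now apply (a).

(c) By (2) and (a), the three variances are at most $C$ times
$$
\|t\|_\infty^2E(\|Gr'\|^2+\|G^{\rm T}r\|^2),\qquad E(\|G\xi\|^2+\|G^{\rm T}\xi\|^2),\qquad E\|G\tilde r\|^2+\sum_kt_k^2E(G^{\rm T}\xi)_k^2,
$$
respectively. The claims follow from (a), (b) and $E\xi\xi^{\rm T}=P$.

(d) Blocks that involve two different strata have mean zero by independence. Let $j\ne k$ lie in one stratum. Given $(Z_j,Z_k)$, the conditional mean of $\hat y_{i\cdot}(z)$ is a linear combination of $y_j(z)$, $y_k(z)$ and $y_{i\cdot}(z)$, with coefficients that do not depend on the labels $j,k$. Hence $E(\xi_jr_k)=f_j+f'_k$ for some numbers $f_j,f'_k$. A diagonal block of $A$ has zero diagonal and zero row and column sums, so $\sum_{j,k\in i}A_{jk}E(\xi_jr_k)=0$. ∎

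### Proof of Proposition 1

The kernel of $\Phi$ is $\mathcal N$ by definition. The map $\Psi$ sends $\mathcal G$ into itself and acts separately on each stratum-by-stratum block. On off-diagonal blocks it is $G\mapsto\Phi G\Phi$, with inverse $G\mapsto\Phi^+G\Phi^+$. It therefore suffices to treat one stratum, of size $n$ and with proportions $p,q$.

*Bijectivity.* For the trace inner product on symmetric matrices, $\Psi$ is an average of the orthogonal projections $G\mapsto\Pi(z)G\Pi(z)$. It is thus self-adjoint, and its range is the sum of their ranges. We show that this sum is $\mathcal G$. Let $e_a$ denote coordinate vectors.

In a pooled stratum, $G\in\mathcal G$ has zero row sums, so
$$
G=-\sum_{a<b}G_{ab}(e_a-e_b)(e_a-e_b)^{\rm T}.
$$
Each nonzero term involves two coordinates that can be observed together, as required.

In a free stratum, the same argument handles the two within-arm blocks. The cross-arm block has zero diagonal and zero row and column sums. It is enough to show that it lies in the span of the matrices $(e_j-e_k)(e_l-e_{l'})^{\rm T}$ with four distinct indices, since $j,k$ can be treated while $l,l'$ are controls.

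Let $M$ be orthogonal to all these matrices. Then $\delta_{jk}=M_{jl}-M_{kl}$ does not depend on $l\notin\{j,k\}$. Since $n\ge4$, we have $\delta_{jk}+\delta_{kl}=\delta_{jl}$, so $\delta_{jk}=f_j-f_k$ for some $f$. Hence $M_{jl}=f_j+f'_l$ off the diagonal, and $M$ is orthogonal to the cross-arm block. This proves bijectivity.

*Norm bounds.* There are finitely many types of strata below any given size, so we may assume that $n$ is large. Let $O$ be the diagonal projection onto the observed coordinates. Put $\bar O=EO$ and $\mathcal A=\{a:\bar Oa\perp\mathcal N\}$. For $a\in\mathcal A$, the sample means subtracted by $\Pi$ have mean zero and variance $O(\|a\|^2/n^2)$. Therefore
$$
E\|(O-\Pi)a\|^2\le C\|a\|^2/n.\tag{5}
$$
It follows that $a^{\rm T}\Phi a\ge(p_*-C/n)\|a\|^2$ on $\mathcal A$. Every vector in $\mathcal N^\perp$ is the projection along $\mathcal N$ of some $a\in\mathcal A$, whose norm is at least as large. This bounds $\|\Phi^+\|$.

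For $G\in\mathcal G$, the joint inclusion probabilities give
$$
\|E(OGO)-\bar OG\bar O-pq\operatorname{diag}(G)\|\le C\|G\|/n .
$$
Put $\beta=\|\Psi(G)\|+n^{-1/2}\|G\|$. By (5), for every $a\in\mathcal A$,
$$
\Big|(\bar Oa)^{\rm T}G(\bar Oa)+pq\sum_bG_{bb}a_b^2\Big|\le C\beta\|a\|^2.\tag{6}
$$
Each coordinate vector $e_b$ is within $O(n^{-1/2})$ of $\mathcal A$. At $e_b$, the form in (6) equals $pG_{bb}$ or $qG_{bb}$. Hence $\max_b|G_{bb}|\le C\beta$.

As $a$ ranges over $\mathcal A$, the vector $\bar Oa$ ranges over $\mathcal N^\perp$, and $\|a\|\le\|\bar Oa\|/p_*$. So (6) now gives $\|G\|\le C\beta$. For large $n$, the term $Cn^{-1/2}\|G\|$ is absorbed into the left-hand side, leaving $\|G\|\le C\|\Psi(G)\|$. ∎
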